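\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\dm}[1]{\langle#1\rangle}
\newcommand{\GLP}{\mathbf{GLP}}
\newcommand{\PSPACE}{\textsc{PSPACE}}
\newcommand{\PTIME}{\textsc{PTIME}}
\newcommand{\Olarge}{\mathcal{O}}

\begin{document}
\title{Short proofs of the complexity bounds for the closed fragment of Japaridze's provability logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
F.~Pakhomov proved that the variable-free fragment of the provability logic
$\GLP$ is $\PSPACE$-complete, and that it becomes decidable in polynomial time
when the set of modalities is finite and fixed. We derive both theorems directly
from the axioms of $\GLP$. The lower bound comes from a reduction that uses
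L\"ob's axiom once for each quantifier. Both upper bounds come from a single
algorithm, which does not involve ordinals.
\end{abstract}

\section{Introduction}
The complexity of provability logics is known in considerable detail. The method
of R.~Ladner \cite{Lad77} shows that the G\"odel--L\"ob logic $\mathbf{GL}$ is
$\PSPACE$-complete. One variable suffices for this \cite{ChagRyb02,Svej03},
whereas the variable-free fragment of $\mathbf{GL}$ is in $\PTIME$
\cite{ChagRyb02}. I.~Shapirovsky \cite{Shap08,Shap22} placed Japaridze's
polymodal logic $\GLP$ in $\PSPACE$, using L.~Beklemishev's reduction of $\GLP$
to a Kripke complete logic $\mathbf{J}$ \cite{Bek10}.

F.~Pakhomov \cite{Pakh14} showed that the variable-free fragment of $\GLP$ is
$\PSPACE$-complete, and that its restriction to any fixed finite set of
modalities is in $\PTIME$. His hardness proof computes normal forms with the help
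of three lemmas on iterated consistency formulas, based on \cite{Bek05-2}, and an
unprovability result obtained from G\"odel's second incompleteness theorem. The
$\PSPACE$ upper bound is taken from \cite{Shap08}. His polynomial algorithm rests
on the completeness of K.~Ignatiev's model \cite{Ign93} and on a calculus of
codes for sets of sequences of ordinals below $\varepsilon_0$.

We prove both theorems, including the $\PSPACE$ upper bound, without these tools.
Our reduction keeps Pakhomov's idea of representing Boolean variables by formulas
$\dm{i}\dm{m}\top$, where $i$ grows and $m$ decreases along the quantifier
prefix. We choose these formulas so that the value ``false'' is supplied by an
instance of L\"ob's axiom. Then a quantifier becomes a single guarded modality,
and no normal forms are needed. Our algorithm works with tuples of sets of
subformulas, which are a special case of Shapirovsky's \emph{conditions}
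\cite{Shap08,Shap22}. The new point is that for a variable-free formula no search
is required: the consistent tuples form a chain, and each is obtained from the
previous one by an explicit rule. This chain is a finite analogue of Ignatiev's
model; hereditarily linear frames of this kind appear in the work of
J.~Aguilera and F.~Pakhomov \cite{AguPakh24}.

\section{The Logic $\GLP$}
Formulas are built from variables, $\top$ and $\bot$ by the Boolean connectives
and the modalities $\dm{0},\dm{1},\ldots$; we write $[j]$ for $\lnot\dm{j}\lnot$.
The logic $\GLP$ has the usual postulates of a normal modal logic (tautologies,
$\lnot\dm{j}\bot$, $\dm{j}(A\lor B)\to\dm{j}A\lor\dm{j}B$, modus ponens, and the
rule $A\to B\,/\,\dm{j}A\to\dm{j}B$) and three further schemes:
\begin{itemize}
\item[(L)] $\dm{j}A\to\dm{j}(A\land\lnot\dm{j}A)$;
\item[(M)] $\dm{j}A\to\dm{i}A$, for $i\le j$;
\item[(P)] $\dm{i}A\to[j]\dm{i}A$, for $i<j$.
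\end{itemize}
As usual, L\"ob's axiom (L) applied to $A\lor\dm{j}A$ yields the transitivity law
$\dm{j}\dm{j}A\to\dm{j}A$.

Formulas without variables are called \emph{closed}. For $\alpha\le\omega$, let
$L^\alpha_0$ be the set of closed formulas in which all modal indices are below
$\alpha$, and let $\GLP^\alpha_0$ be the set of theorems of $\GLP$ in
$L^\alpha_0$.

\begin{fact}\label{consistent}
For every $n$, the formula $\dm{n}\top$ is consistent with $\GLP$.
\end{fact}
This is immediate from arithmetical soundness \cite{Jap86,Bek05}: theorems of
$\GLP$ are interpreted by true sentences, and so is $\dm{n}\top$. A proof without
arithmetic is given in Remark~\ref{finitary}.

By a \emph{world} we mean a maximal $\GLP$-consistent set of formulas. We write
$wR_jv$ if $\dm{j}\xi\in w$ for all $\xi\in v$. We use the following properties,
which hold for every normal modal logic \cite[Section~4.2]{BRV01}. A formula is
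provable iff it belongs to all worlds. Membership in a world respects the Boolean
connectives. Finally, $\dm{j}\xi\in w$ iff $\xi\in v$ for some $v$ with $wR_jv$,
and dually for $[j]$.

The next lemma is well known in syntactic form; compare \cite{Bek05-2}.

\begin{lemma}\label{basic}\leavevmode
\begin{enumerate}
\item If $wR_jv$ and $i<j$, then $w$ and $v$ contain the same formulas of the
form $\dm{i}\xi$.
\item If $\dm{n}\top\in w$ and $\xi\in w\cap L^n_0$, then $\dm{j}\xi\in w$ for
all $j\le n$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. If $\dm{i}\xi\in w$, then $\dm{i}\xi\in v$ by (P). If $\dm{i}\xi\in v$, then
$\dm{j}\dm{i}\xi\in w$, and $\dm{i}\xi\in w$ by (M) and transitivity.

2. Take $v$ with $wR_nv$. The formula $\xi$ is a Boolean combination of constants
and formulas $\dm{i}\chi$ with $i<n$, so $\xi\in v$ by item~1. Thus
$\dm{n}\xi\in w$, and (M) applies.
\end{proof}

\section{The fragment $\GLP^\omega_0$}
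\begin{theorem}[Pakhomov]\label{pspace}
Membership in $\GLP^\omega_0$ is a $\PSPACE$-complete problem.
\end{theorem}

Here we prove hardness; the upper bound is proved in Section~\ref{upper}. We
reduce from the truth problem for quantified Boolean sentences
$$Q_0x_0\ldots Q_{n-1}x_{n-1}\,\varphi(x_0,\ldots,x_{n-1}),$$
where $\varphi$ is quantifier-free. This problem is $\PSPACE$-complete
\cite{StoMey73}. Given such a sentence, put
\begin{itemize}
\item $\eta_i\rightleftharpoons\dm{2n-i}\top$, for $i\le n$;
\item $\theta_i\rightleftharpoons\dm{i}\eta_{i+1}$, for $i<n$;
\item $\psi_n\rightleftharpoons\varphi(\theta_0,\ldots,\theta_{n-1})$;
\item $\psi_i\rightleftharpoons\dm{i}(\eta_{i+1}\land\psi_{i+1})$, if $i<n$ and
$Q_i=\exists$;
\item $\psi_i\rightleftharpoons[i](\eta_{i+1}\to\psi_{i+1})$, if $i<n$ and
$Q_i=\forall$.
\end{itemize}
Let $\Phi_i(x_0,\ldots,x_{i-1})$ be the formula
$Q_ix_i\ldots Q_{n-1}x_{n-1}\,\varphi$. For a world $w$, let $w(\xi)$ be the
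truth value of the statement $\xi\in w$.

\begin{lemma}\label{reduction}
Suppose $i\le n$ and $\eta_i\in w$. Then $\psi_i\in w$ iff
$\Phi_i(w(\theta_0),\ldots,w(\theta_{i-1}))$ is true.
\end{lemma}
\begin{proof}
We use downward induction on $i$; the case $i=n$ is trivial. Let $i<n$ and
$$V=\{v\mid wR_iv\mbox{ and }\eta_{i+1}\in v\}.$$
By definition, $\psi_i\in w$ iff $\psi_{i+1}$ belongs to some world of $V$ (when
$Q_i=\exists$) or to all worlds of $V$ (when $Q_i=\forall$). By
Lemma~\ref{basic}(1), every $v\in V$ agrees with $w$ on
$\theta_0,\ldots,\theta_{i-1}$. So the induction hypothesis gives, for $v\in V$,
$$\psi_{i+1}\in v\iff
\Phi_{i+1}(w(\theta_0),\ldots,w(\theta_{i-1}),v(\theta_i))\mbox{ is true}.$$
It remains to check that $v(\theta_i)$ takes both values on $V$.

We have $\dm{2n-i}\top\in w$ and $i<2n-i$, and both $\eta_{i+1}$ and $\theta_i$
lie in $L^{2n-i}_0$. By (M), $\eta_{i+1}\in w$. Lemma~\ref{basic}(2) gives first
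$\theta_i=\dm{i}\eta_{i+1}\in w$, and then
$\dm{i}(\eta_{i+1}\land\theta_i)\in w$. Also
$\dm{i}(\eta_{i+1}\land\lnot\theta_i)\in w$, because
$\theta_i\to\dm{i}(\eta_{i+1}\land\lnot\theta_i)$ is an instance of (L).
\end{proof}

If the sentence $\Phi_0$ is true, then by Lemma~\ref{reduction} every world
contains $\eta_0\to\psi_0$. If it is false, then no world containing $\eta_0$
contains $\psi_0$, and such a world exists by Fact~\ref{consistent}. Therefore
$$\Phi_0\mbox{ is true}\iff\GLP\vdash\eta_0\to\psi_0.$$
The formula $\eta_0\to\psi_0$ is closed and can be written down in polynomial
time. Hence $\GLP^\omega_0$ is $\PSPACE$-hard.

\section{Fragments $\GLP^n_0$}\label{upper}
\begin{theorem}[Pakhomov]\label{ptime}
For each fixed $n$, membership in $\GLP^n_0$ is decidable in polynomial time.
\end{theorem}

The plan is as follows. To every world we assign a finite \emph{state}, which
determines whether the world contains the input formula. We define a sequence of
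states by a rule resembling the increment of a counter, and we show that it
lists exactly the states of worlds. The algorithm runs through this sequence. It
works for all closed formulas and also gives the upper bound in
Theorem~\ref{pspace}.

Fix a closed formula $\varphi$. Let $\Sigma$ be the set of its subformulas and
$I$ the set of its modal indices. In this section $i,j,k$ range over $I$.

A \emph{state} is a tuple $X=(X_j)_{j\in I}$ of subsets of $\Sigma$ such that
$X_i\supseteq X_j$ whenever $i<j$. Call $\dm{j}\psi$ true in $X$ if
$\psi\in X_j$, and evaluate the constants and Boolean connectives as usual. Since
there are no variables, this gives a truth value to each member of $\Sigma$. Let
$T(X)$ be the set of the true ones. The \emph{state of a world} $w$ is the tuple
$S(w)$ with
$$S(w)_j=\{\psi\in\Sigma\mid\dm{j}\psi\in w\}.$$
It is a state by (M), and clearly $w\cap\Sigma=T(S(w))$.

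States $X$ and $Y$ \emph{agree below $j$} if $X_i=Y_i$ for all $i<j$. By
Lemma~\ref{basic}(1), if $wR_jv$, then $S(w)$ and $S(v)$ agree below $j$. We write
$X<_jY$ if $X$ and $Y$ agree below $j$ and $X_j\subsetneq Y_j$. We write $X\le Y$
if $X=Y$ or $X<_jY$ for some $j$. This is the lexicographic partial order; note
that $X<_iY<_jZ$ implies $X<_{\min(i,j)}Z$.

A state $X$ is \emph{final} if $T(X)\subseteq X_j$ for all $j$; in this case put
$X^+=X$. Otherwise call the least $k$ with $T(X)\not\subseteq X_k$ the
\emph{active index} of $X$, and put
$$X^+_j=\begin{cases}
X_j&\mbox{if }j<k,\\
X_k\cup T(X)&\mbox{if }j=k,\\
\emptyset&\mbox{if }j>k.
\end{cases}$$
By the minimality of $k$, the tuple $X^+$ is a state, and $X<_kX^+$. Define
$$X^0=(\emptyset,\ldots,\emptyset),\qquad X^{t+1}=(X^t)^+.$$
Each step from a non-final state increases the tuple of numbers
$(|X_j|)_{j\in I}$ lexicographically. So there is a least $m$ such that $X^m$ is
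final, and
\begin{equation}\label{length}
m<(|\Sigma|+1)^{|I|}.
\end{equation}

\begin{lemma}\label{history}
Suppose $r<t$, and $X^r$ and $X^t$ agree below $j$. Then $T(X^r)\subseteq X^t_j$.
\end{lemma}
\begin{proof}
Since $X^r\le X^{r+1}\le X^t$, all three states agree below $j$, and
$X^{r+1}_j\subseteq X^t_j$. Thus $X^r$ is final or its active index is at least
$j$. In either case $T(X^r)\subseteq X^{r+1}_j$.
\end{proof}

Let $W_t$ be the set of worlds whose state is not among $X^0,\ldots,X^{t-1}$.

\begin{lemma}\label{chain}
For every $t$ and every $w\in W_t$:
\begin{itemize}
\item[(a)] $X^t\le S(w)$;
\item[(b)] if $X^t<_jS(w)$, then there is $v\in W_t$ with $wR_jv$ and $S(v)=X^t$.
\end{itemize}
\end{lemma}
\begin{proof}
For $t=0$ item (a) is trivial. We assume (a) for $t$, and derive first (b) for
$t$ and then (a) for $t+1$. Write $X$ for $X^t$.

The state of a world records which of finitely many formulas $\dm{i}\psi$ it
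contains. Hence some Boolean combination $\gamma$ of these formulas belongs
exactly to the worlds of $W_t$. We claim that, for every world $u$,
\begin{equation}\label{claim}
X<_iS(u)\quad\mbox{implies}\quad\dm{i}\gamma\in u.
\end{equation}
Indeed, take $\psi\in S(u)_i\setminus X_i$ and a world $u'$ with $uR_iu'$ and
$\psi\in u'$. Then $S(u')$ agrees with $X$ below $i$, and
$\psi\in T(S(u'))\setminus X_i$. By Lemma~\ref{history}, $S(u')$ is not $X^r$ for
any $r<t$. So $\gamma\in u'$, which proves (\ref{claim}).

Suppose $X<_jS(w)$. By (\ref{claim}) and (L), there is a world $v$ with $wR_jv$,
$\gamma\in v$ and $\dm{j}\gamma\notin v$. Then $v\in W_t$, so $X\le S(v)$ by (a).
We cannot have $X<_iS(v)$ with $i<j$, because $S(v)$ agrees with $X$ below $j$.
We cannot have $X<_iS(v)$ with $i\ge j$, because (\ref{claim}) and (M) would give
$\dm{j}\gamma\in v$. Hence $S(v)=X$, and (b) holds.

Now let $w\in W_{t+1}$ and $Y=S(w)$; we must show $X^+\le Y$. By (a) we have
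$X<_jY$ for some $j$, and by (b) we have $T(X)\subseteq Y_j$. If $X$ is final,
there is nothing to prove. Otherwise let $k$ be its active index. For $i<j$ we
have $T(X)\subseteq Y_j\subseteq Y_i=X_i$, so $k\ge j$. If $k>j$, then
$X^+<_jY$. If $k=j$, then $X^+_i\subseteq Y_i$ for all $i$, and again
$X^+\le Y$.
\end{proof}

\begin{lemma}\label{states}
The states of worlds are exactly $X^0,\ldots,X^m$.
\end{lemma}
\begin{proof}
By Lemma~\ref{chain}, if $W_t$ is nonempty, then it contains a world with state
$X^t$. Since $X^{m+1}=X^m$, the set $W_{m+1}$ must be empty. So the state of every
world is on the list.

Conversely, choose $n$ with $\varphi\in L^n_0$ and, by Fact~\ref{consistent}, a
world $w$ containing $\dm{n}\top$. By Lemma~\ref{basic}(2), $S(w)$ is final. Thus
for every $t\le m$ we have $w\in W_t$, and hence some world has state $X^t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ptime} and of the upper bound in
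Theorem~\ref{pspace}]
By Lemma~\ref{states},
$$\GLP\vdash\varphi\iff\varphi\in T(X^t)\mbox{ for all }t\le m.$$
The algorithm generates $X^0,\ldots,X^m$ and tests this condition, keeping only
the current state. A state occupies $|I|\cdot|\Sigma|\le|\varphi|^2$ bits, and
$T(X)$ and $X^+$ are computed from $X$ in polynomial time. So the algorithm uses
polynomial space on all of $L^\omega_0$, whether modal indices are written in
unary or in binary. If $\varphi\in L^n_0$, then $|I|\le n$, and by (\ref{length})
the algorithm visits at most $(|\varphi|+1)^n$ states.
\end{proof}

\begin{remark}\label{finitary}
Everything in this section up to Lemma~\ref{history} is independent of
Fact~\ref{consistent}, and can be used to prove it. Suppose $\lnot\dm{n}\top$ has
a derivation. Replace its variables by $\top$, and let $\varphi$ be the
conjunction of its lines. For $t\le m$ we have
$$X^t_j=\bigcup\{T(X^r)\mid X^r<_jX^t\}.$$
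The inclusion $\supseteq$ is Lemma~\ref{history}. For $\subseteq$, take
$\psi\in X^t_j$ and the last $r<t$ with $\psi\notin X^r_j$. Then $X^r$ has active
index $j$ and $\psi\in T(X^r)$. No later step before $t$ empties the $j$-th
component, so $X^r<_jX^t$.

Consider the Kripke model on $\{X^0,\ldots,X^m\}$ in which the $j$-successors of
$X^t$ are the states $X^r<_jX^t$. By the displayed equation and induction, a
formula $\psi\in\Sigma$ holds at $X^t$ iff $\psi\in T(X^t)$. The relations are
finite strict orders, so (L) is valid. States related by $<_j$ have the same
$i$-successors for $i<j$, so (P) is valid. The instances of (M) in the derivation
hold because $X^t_i\supseteq X^t_j$ for $i\le j$. Hence every line of the
derivation holds at every point. But $X^m$ is final, so $\top\in X^m_n$ and
$\dm{n}\top$ holds at $X^m$, a contradiction.
\end{remark}

\section{Conclusion and perspectives}
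For fixed $n\ge1$, on a unit-cost random access machine the subformulas of
$\varphi\in L^n_0$ can be listed in time $\Olarge(|\varphi|^2)$, and then each step
of the algorithm takes time $\Olarge(|\varphi|)$. So $\GLP^n_0$ is decided in time
$\Olarge(|\varphi|^{n+1})$. In the same model, \cite{Pakh14} proves the bound
$\Olarge(|\varphi|^{n+3})$ and announces $\Olarge(|\varphi|^{n+2})$. We have not
addressed the question, raised there, of whether the exponent must grow with $n$.

Pakhomov also conjectured $\PSPACE$-completeness for equivalences between
\emph{positive} formulas, that is, formulas built from $\top$ and variables by
$\land$, $\lor$, $\dm{i}$ and $[i]$, provided that either all modalities or at
least one variable may be used. The case of all modalities follows from the
above, even without variables. By (L), the formula $\lnot\dm{j}\top$ is equivalent
to $[j]\dm{j}\top$. So, moving negations inwards, we can rewrite
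$\eta_0\to\psi_0$ in polynomial time as a closed positive formula $\chi$ (we may
assume that the Boolean matrix contains no constants). Then $\Phi_0$ is true iff
$\GLP\vdash\chi\leftrightarrow\top$. The upper bound in the presence of variables
is Shapirovsky's theorem. The case of finitely many modalities with variables is
not treated here.

\end{document}
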